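\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\begin{frontmatter}
\title{Lambert $W$ Waves and Stable Exact Pulses of Cubic--Quintic Complex Ginzburg--Landau Equations with a Raman Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the cubic-quintic complex Ginzburg--Landau equations with a Raman term, we find all bounded travelling waves whose amplitude is a rational function of the Lambert $W$ function, or whose intensity is a polynomial in $1/(1+W)$. Neither the degree nor the phase is restricted. The waves form eight explicit families, one of which consists of bright pulses. These pulses extend to a larger family of exact, asymmetric, exponentially localized ones. Near the nonlinear Schr\"odinger limit, we determine the stability region of the latter and prove their nonlinear asymptotic stability in it.
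\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{Sec:1}

Short pulses in fibre lasers and amplified optical lines are commonly described by \textit{complex Ginzburg--Landau equations}, which combine dispersion and nonlinear refraction with gain, loss and spectral filtering (see, e.g., \cite{Akhmediev1997,Aranson2002,vanSaarloos1992}). We study the family
\begin{equation}\label{GL}
i\frac{\partial U}{\partial x}-\tau_R U\frac{\partial |U|^2}{\partial t}+\left(\frac{\alpha}{2}-i\beta\right)\frac{\partial^2U}{\partial t^2}-i\delta U+(\gamma-i\varepsilon)|U|^2U+(\lambda-i\mu)|U|^4U=0,
\end{equation}
in which all eight coefficients are real and $\tau_R\alpha\beta\neq0$. The term with $\tau_R$ models intrapulse Raman scattering.

For $\tau_R=0$, the meromorphic travelling waves were classified by Conte \textit{et al.} \cite{Conte2023}. For $\tau_R\ne0$, Nisha \textit{et al.} \cite{Nisha2020} found a kink that is expressed through the Lambert $W$ function \cite{Corless1996} and is not meromorphic. Vassilev \cite{Vassilev2023} obtained four classes of such kinks, and further kinks are given in \cite{Uzunov2023}. In \cite{Nisha2020,Vassilev2023}, the amplitude $\rho$ is required to satisfy $\rho'=c(a-\rho)^2(b-\rho)$, and the derivative of the phase is required to be affine in $\rho^2$. The resulting equations all have $\mu/\beta=2\lambda/\alpha>0$.

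The closest later work is \cite{Conte2025}. There the restriction on the phase is removed, while $\rho'$ is still taken to be a cubic in $\rho$. Three such Abel sub-equations are found, and it is suggested that more general assumptions could give more solutions. As regards bright pulses, exact symmetric ones are given in \cite{Saha2023} for a related model without spectral filtering, where they are reported to be unstable. Fac\~ao and Carvalho \cite{Facao2015} showed numerically that the Raman term can stabilize pulses of the cubic equation.

Our aim is to replace these assumptions by a classification, and to obtain exact solutions that are provably stable. In Sections \ref{Sec:3} and \ref{Sec:4} we find all bounded waves with $\rho$ rational in $W$, or $\rho^2$ polynomial in $1/(1+W)$, of any degree and with any phase. They form eight families with five free parameters each, and they contain the four classes of \cite{Vassilev2023}, which have four parameters each. In six of the families, the general member satisfies no equation $\rho'=P(\rho)$ with polynomial $P$, so it also lies outside the scheme of \cite{Conte2025}. One of the six consists of bright pulses, which we extend to exponentially localized pulses with six free parameters. In Section \ref{Sec:5} we prove that these are asymptotically stable in an explicit parameter region. We know of no earlier exact pulse of Eq. (\ref{GL}) whose stability has been proved.

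\section{Reduction to Ordinary Differential Equations}
\label{Sec:2}

Let $U=A(\xi)e^{-ikx}$, where $\xi=t-vx$ and $v$, $k$ are real. Put $D=\alpha/2-i\beta$, and let $M=|A|^2=\rho^2$ be the intensity. Then Eq. (\ref{GL}) reads
\[
DA''-ivA'+\left[k-i\delta+(\gamma-i\varepsilon)M+(\lambda-i\mu)M^2-\tau_RM'\right]A=0 .
\]
In terms of $Z=A'/A-iv/(2D)$, it becomes
\begin{equation}\label{Ric}
Z'+Z^2-\sigma M'+G(M)=0,\qquad \RE Z=\frac{M'}{2M}+\chi,\qquad G(M)=g_0+g_1M+g_2M^2 .
\end{equation}
Here $\chi$ is real, the $g_j$ are complex, and $\sigma=\tau_R/D=\sigma_r+i\sigma_i$ satisfies $\sigma_r\sigma_i\ne0$. With $\theta=\sigma_r/\sigma_i$, the two sets of constants are related by
\begin{equation}\label{Coeff}
\begin{gathered}
\alpha=2\beta\theta,\qquad \tau_R=\beta\sigma_i(1+\theta^2),\qquad v=2\beta\chi(1+\theta^2),\\
k-i\delta=Dg_0-\frac{v^2}{4D},\qquad \gamma-i\varepsilon=Dg_1,\qquad \lambda-i\mu=Dg_2 .
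\end{gathered}
\end{equation}
Conversely, take a solution of (\ref{Ric}) with $\sigma_r\sigma_i\neq0$ and any $\beta\neq0$. Then (\ref{Coeff}) defines an equation of the form (\ref{GL}), and a solution of it is recovered from
\begin{equation}\label{Rec}
|A|^2=M,\qquad A'/A=Z-\chi+i\chi\theta .
\end{equation}
Writing $Z=X+i\Psi$, so that $X=M'/(2M)+\chi$, we split (\ref{Ric}) into
\begin{align}
X'+X^2-\Psi^2-\sigma_rM'+G_r(M)&=0,\label{R}\\
\Psi'+2X\Psi-\sigma_iM'+G_i(M)&=0,\label{I}
\end{align}
where $G_r$ and $G_i$ are the polynomials with coefficients $\RE g_j$ and $\IM g_j$.

The \textit{scalings} $U(x,t)\mapsto CU(x,rt+t_0)$, with $C\neq0$ and real $r\ne0$, $t_0$, map the family (\ref{GL}) to itself. We call a travelling wave a \textit{Lambert wave} if its intensity is bounded and is a non-constant rational function of $Q=W_0(\exp[r\xi+\xi_0])$ for some real $r\neq0$ and $\xi_0$. Here $W_0$ is the principal branch of $W$.

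\section{Differential Constraints}
\label{Sec:3}

We show that a differential constraint need not be postulated, because it is forced by the equation. As in \cite{Conte2023,Conte2025}, we examine the complex singularities. Since the solutions are multivalued in $\xi$, we do so on the Riemann sphere of $Q$.

\begin{proposition}\label{P1}
For every Lambert wave, $Z$ is a rational function of $Q$. At $Q=-1$, the function $M$ has a pole of order exactly two, and $Z$ has a pole of order at most two. If $M$ is the square of a rational function of $Q$, then $M$ has no other pole.
\end{proposition}

\begin{proof}
After a scaling, $Q'=Q/(1+Q)$. By (\ref{R}), $\Psi^2$ is rational in $Q$. By (\ref{I}),
\[
\tfrac12(\Psi^2)'+2X\Psi^2=\Psi\,[\sigma_iM'-G_i(M)],
\]
and the bracket is not identically zero by Lemma \ref{L1} of the Appendix. Hence $\Psi$, $Z$ and $\bar Z=X-i\Psi$ are rational. The function $\bar Z$ satisfies the first equation of (\ref{Ric}) with conjugated coefficients.

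Call the points $Q\neq0,-1,\infty$ \textit{ordinary}. Near an ordinary point, or near $Q=-1$, let $s$ be the primitive of $d\xi=(1+Q)\,dQ/Q$ that vanishes there. At an ordinary point, $s$ is a local coordinate. At $Q=-1$, we have $s=\zeta^2$ with a local coordinate $\zeta$. All functions below are Laurent series in the local coordinate, so order estimates may be differentiated.

\textit{Step 1: points where $M$ is finite, other than $Q=-1$.} At $Q=0$ and $Q=\infty$, the intensity is finite because the wave is bounded. The vector field $d/d\xi$ is holomorphic and vanishes at these points. So $X$, $X'$ and $M'$ are regular there, and by (\ref{R}) so is $\Psi$.

At an ordinary point where $M$ is finite, $X$ has at most a simple pole, and by (\ref{R}) the same holds for $\Psi$. Let $\nu$ and $\tilde\nu$ be the coefficients of $1/s$ in $Z$ and $\bar Z$. Equation (\ref{Ric}) gives
\begin{equation}\label{Res}
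\nu,\tilde\nu\in\{0,1\},\qquad \nu+\tilde\nu=\text{the order of vanishing of }M .
\end{equation}

\textit{Step 2: strong poles.} Suppose that $M\sim Cs^{-\ell}$ with $\ell>1$, at an ordinary point or at $Q=-1$. Then $X'$, $X^2$ and $M'$ are $o(M^2)$. By (\ref{R}), $\Psi/M$ has a finite limit $c$ with $c^2=\RE g_2$. Equation (\ref{I}) becomes $(2c-\sigma_i)M'+M^2\IM g_2=o(M')$. Thus $c=\sigma_i/2$ and $g_2=\sigma_i^2/4$. For the rational function $w=\Psi-\sigma_iM/2$, Eqs. (\ref{R}) and (\ref{I}) now take the form
\begin{align}
\sigma_iw+\sigma_r\frac{M'}{M}-\RE g_1&=\frac{X'+X^2-w^2+\RE g_0}{M},\label{R2}\\
w'+2Xw&=b_0+b_1M,\label{I2}
\end{align}
where $b_0=-\IM g_0$ and $b_1=-\IM g_1-\chi\sigma_i$. Since $w=o(M)$, the right side of (\ref{R2}) is $o(1/s)+o(w)$, and so $w\sim\ell\theta/s$. Then (\ref{I2}) gives $b_1M\sim-\ell(\ell+1)\theta/s^2$. Therefore
\[
\ell=2,\qquad b_1C=-6\theta,\qquad X\sim-1/s,\qquad w\sim2\theta/s .
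\]

Let $(M,w)$ and $(\tilde M,\tilde w)$ be two local solutions of this kind. If $\tilde M=M$, then (\ref{R2}) gives $\tilde w=w$. Otherwise $\tilde M/M-1\sim\epsilon s^j$ with $\epsilon\neq0$ and $j>0$. The right sides of (\ref{R2}) differ by $O(s^j)+O(s(\tilde w-w))$, so $\tilde w-w\sim-\theta\epsilon js^{j-1}$. The terms of order $s^{j-2}$ in the difference of the equations (\ref{I2}) give
\[
-j(j-1)+2j+2j=-6,\qquad\text{that is,}\quad j=6 .
\]

This has two consequences. First, $w=2\theta/s+w_0+O(s)$ with the same constant $w_0$ at all ordinary strong poles. Second, $Q=-1$ is not a strong pole. Indeed, $M$ is not even in $\zeta$ by Lemma \ref{L1}, so comparing $M(\zeta)$ with $M(-\zeta)$ would make $2j$ odd.

\textit{Step 3: the point $Q=-1$.} Here $M\sim Cs^{-\ell}$, where $2\ell$ is an integer and, by Step 2, $\ell\le1$. By (\ref{R}), $\Psi=O(1/s)$. So $Z=\nu/s+\nu_1/\zeta+O(1)$, and $\bar Z$ has a similar expansion with $\nu+\tilde\nu=-\ell$.

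Suppose that $\ell<1$. Then $Z'+Z^2=O(\zeta^{-3})$, which gives $\nu\in\{0,1\}$, and likewise $\tilde\nu\in\{0,1\}$. Hence $\ell\le0$, and in fact $Z'+Z^2=O(\zeta^{-1})$. The coefficient of $\zeta^{-3}$ is $(2\nu-\frac12)\nu_1$, so $\nu_1=0$. It follows that $B=\exp\int Z\,ds$ and $B'=ZB$ are holomorphic in $\zeta$. The same holds for $\tilde B=\exp\int\bar Z\,ds$ and $\tilde B'$. With a suitable constant of integration,
\[
M=B\tilde Be^{-2\chi s},\qquad B''=[\sigma M'-G(M)]B,\qquad \tilde B''=[\bar\sigma M'-\bar G(M)]\tilde B .
\]
Thus $V=(B,B',\tilde B,\tilde B')$ solves a system $dV/d\zeta=2\zeta\,\mathcal F(\zeta^2,V)$ with entire $\mathcal F$. By uniqueness, $V(-\zeta)=V(\zeta)$. Then $M$ is even in $\zeta$, contrary to Lemma \ref{L1}. Hence $\ell=1$, which proves the assertions about $Q=-1$.

\textit{Step 4: squares.} Let $M$ be a square, and suppose that it has an ordinary pole. All its ordinary poles are strong, so (\ref{R2}) and (\ref{I2}) hold. At the other ordinary points, (\ref{Res}) gives $\nu=\tilde\nu$, so $w$ is regular there. It is also regular at $Q=0$ and $Q=\infty$.

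At $Q=-1$, write $M=Cs^{-1}(1+\epsilon\zeta+O(s))$ and put (\ref{I2}) in the form
\begin{equation}\label{I3}
(Mwe^{2\chi s})'=(b_0M+b_1M^2)e^{2\chi s}.
\end{equation}
This shows that $w=O(1)$, and then (\ref{R2}) gives $X'+X^2-\sigma_rM'=O(1/s)$. The coefficients of $\zeta^{-4}$ and $\zeta^{-3}$ on the left are $\frac34+\sigma_rC$ and $\epsilon(\frac12\sigma_rC-\frac38)$. Both vanish, so $\epsilon=0$. Now (\ref{I3}) yields $w=-b_1C+O(s)$, and $w'$ is regular at $Q=-1$.

By Step 2, the rational function $w'+(w-w_0)^2/(2\theta)$ is also regular at the ordinary poles of $M$. It has no pole on the sphere and is therefore constant. So the non-constant function $w$ satisfies a Riccati equation with constant coefficients, contrary to Lemma \ref{L1}.
\end{proof}

Suppose now that $\rho$ is rational in $Q$, or that $M$ is a polynomial in $1/(1+Q)$. By Proposition \ref{P1}, $M$ is a quadratic polynomial in $1/(1+Q)$. Completing the square and applying a scaling, we obtain $M=\pm(\eta^2+M_0)$, where
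\begin{equation}\label{Eta}
\eta=\frac{aQ+b}{1+Q},\qquad Q=W_0\left(\exp[(a-b)^2\xi]\right),
\end{equation}
and $M_0$ and $a\neq b$ are real. By the Appendix, $\eta$ obeys the differential constraint
\begin{equation}\label{DC}
\eta'=p(\eta)=(\eta-a)^2(\eta-b)=\eta^3+p_2\eta^2+p_1\eta+p_0,
\end{equation}
with $p_2=-(2a+b)$, $p_1=a^2+2ab$ and $p_0=-a^2b$. This is the sub-equation of \cite{Vassilev2023}, but $\eta$ need not be the amplitude.

At a real ordinary point, $\tilde\nu$ is the complex conjugate of $\nu$. So by (\ref{Res}) a simple real zero of $M$ can lie only at $\eta=a$ or $\eta=b$. Since $M\geq0$ between $a$ and $b$, two possibilities remain:
\begin{equation}\label{Two}
M=\eta^2+q^2\quad(q\text{ real}),\qquad\text{or}\qquad M=a^2-\eta^2\quad(b=-a).
\end{equation}

\section{Exact Solutions}
\label{Sec:4}

For real $d$, $h$ and $q$, put $n=1+id$, $m=1+ih$ and
\begin{equation}\label{Star}
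\begin{gathered}
\sigma_*=m+n\left(m+\tfrac12\right)=\tfrac52-dh+i\left(2h+\tfrac32d\right),\qquad
\sigma_{**}=\tfrac32+2ih+\frac{q(3a^2+q^2)}{4a^3}(2h-i),\\
y_*=\tfrac12(q^2-p_1)+p_2dq+iq(qh-p_2).
\end{gathered}
\end{equation}

\begin{proposition}\label{P2}
Up to a scaling, the Lambert waves whose amplitude is rational in $Q$, or whose intensity is a polynomial in $1/(1+Q)$, are exactly the waves $A=Re^{i\phi}$ with
\begin{equation}\label{Phi}
\phi=\frac{h(a^2Q+b^2\ln Q)+(p_2d-q)(aQ+b\ln Q)}{(a-b)^2}-h\ln(1+Q)+(\IM y_0+\theta\RE y_0)\,\xi,
\end{equation}
where $Q$ and $\eta$ are given by (\ref{Eta}) and the remaining data by a row of the following table.
\[
\begin{array}{c|l|l|c|c|c}
\text{Family}&a,\ b&\text{conditions}&R&\sigma&y_0\\ \hline
1&b=0&q=0&\eta&\sigma_*&-3a^2/2\\
2&a=0&q=0&\eta&\sigma_*&0\\
3&b=-a&q=0&\sqrt{a^2-\eta^2}&-\sigma_*&-a^2m\\
4&b=-a&q=-ad&\eta-iq&\sigma_*&y_*\\
5&a=0&q=-bd&\eta-iq&\sigma_*&y_*\\
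6&b=0&q^2+2adq=a^2&\eta-iq&\sigma_*&y_*\\
7&b\neq-2a&2dh=-1,\ \ (p_1+p_2dq-q^2)(2p_2d+q)=3p_0d&\eta-iq&\sigma_*&y_*\\
8&b=-2a&d=0&\eta-iq&\sigma_{**}&y_*
\end{array}
\]
The real constants $a\neq b$, $d$, $h$, $q$ and $\beta\neq0$ are otherwise subject only to $\sigma_r\sigma_i\neq0$. The coefficients of Eq. (\ref{GL}) are given by (\ref{Coeff}), with $\chi=\RE y_0$ and $G(M)=\sigma M'-Z'-Z^2$, where
\begin{equation}\label{Zf}
M=|R|^2,\qquad Z=R'/R+y_0+i\left[(p_2d-q)\eta+h\eta^2\right].
\end{equation}
\end{proposition}

\begin{proof}
For the intensities (\ref{Two}), the first equation of (\ref{Ric}) holds for some $G$ if and only if
\[
E=Z'+Z^2-\sigma M'
\]
is an even polynomial in $\eta$ of degree at most four. By Proposition \ref{P1} and Step 1 of its proof, $Z=O(\eta^2)$ as $\eta\to\infty$, and the finite poles of $Z$ lie at ordinary zeros of $M$.

\textit{Case I: $M$ has no ordinary zero.} Then either $M=\eta^2$ and $ab=0$, or $M=a^2-\eta^2$ and $b=-a$. Here $p_2\neq0$ and $M'/(2M)=\eta^2+p_2\eta+\mathrm{const}$. Hence $Z=m\eta^2+p_2n\eta+z_0$ for some real $d$, $h$ and complex $z_0$. Put $\hat\sigma=\sigma$ for the first intensity and $\hat\sigma=-\sigma$ for the second. Then
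\[
E=p\,[p_2n+2(m-\hat\sigma)\eta]+Z^2 .
\]
The coefficients of $\eta^3$ and $\eta$ vanish if and only if
\[
\hat\sigma=\sigma_*,\qquad z_0=-\frac{p_1}{2}+\frac{p_0}{p_2}\left(m+\frac12\right).
\]
These are Families 1--3.

\textit{Case II: $M=\eta^2+q^2$ and $p(iq)\neq0$.} If $q\neq0$, then (\ref{Res}) and complex conjugation show that exactly one of the points $\pm iq$ is a pole of $Z$. We choose the sign of $q$ so that it is $iq$. If $q=0$, then $\eta=0$ is a pole of $Z$. In both cases $\nu=1$. The real part of $p/(\eta-iq)$ is $M'/(2M)$, so
\[
Z=\frac{p}{\eta-iq}+Y,\qquad Y=y_0+i\left[(\omega-q)\eta+h\eta^2\right],
\]
with real $\omega$, $h$ and complex $y_0$. Then
\[
E=p\left[\frac{p_\eta+2Y}{\eta-iq}+Y_\eta-2\sigma\eta\right]+Y^2 .
\]
Put $K=3+4ih-2\sigma$ and $L=2(p_2-qh)+i(2\omega+q)$. The function $E$ is a polynomial if and only if $2y_0=-p_1-iqL$, and then $E=p\,[K\eta+L+i(\omega-q)]+Y^2$. Its odd part vanishes if and only if
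\begin{equation}\label{Odd}
p_2(K+2)=\omega(2h-3i),\qquad TL+p_0K=0,\qquad\text{where } T=p_1+q\omega-q^2 .
\end{equation}

If $p_2=0$, the first equation gives $\omega=0$. Here $p_1=-3a^2$ and $p_0=2a^3\neq0$, so the second gives $\sigma=\sigma_{**}$. This is Family 8.

If $p_2\neq0$, write $\omega=p_2d$. The first equation gives $K=2dh-2-3id\neq0$, that is, $\sigma=\sigma_*$. If $2dh=-1$, then $K=-3n$ and $L=(2p_2+q/d)n$, and the second equation gives Family 7. Otherwise, multiply the second equation by $\bar K$ and use
\[
\IM(L\bar K)=2(p_2d-q)(1+2dh).
\]
This shows that $q=p_2d$ or $T=0$. If $q=p_2d$, then $T=p_1$ and $L=-p_2K$. The second equation reduces to $p_0-p_1p_2=2a(a+b)^2=0$, which gives Families 4 and 5. If $T=0$, it reduces to $ab=0$. The choice $b=0$ is Family 6. The choice $a=0$ has $q\neq0$ and $T=q(p_2d-q)$, so it is Family 5 again.

In every case the conditions are also sufficient, and in Case II the constant $y_0$ equals $y_*$. Formula (\ref{Phi}) follows from (\ref{Rec}), (\ref{Zf}) and (\ref{Int}). The function $A$ is smooth, so the equation also holds at a zero of $A$.
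\end{proof}

Setting $d=q=0$ in Families 4, 8, 1 and 2 gives Propositions 1, 2, 3 and 4 of \cite{Vassilev2023}, respectively. The relation $\mu=2\beta\lambda/\alpha$ assumed there means $\IM g_2=0$. In Families 1--7, the coefficient of $\eta^4$ in $E$ gives
\[
g_2=2-2dh+h^2+3id,
\]
so this relation fails whenever $d\neq0$. The condition on $q$ in Family 7 is cubic and always has a real root. Thus every pair $a\ne b$ occurs in the table, whereas only four ratios $a:b$ occur in \cite{Vassilev2023}.

Families 1 and 2 satisfy confluent cases of an Abel sub-equation of the form listed second in \cite{Conte2025}. By contrast, Family 3 and the waves with $q\neq0$ satisfy no polynomial equation $\rho'=P(\rho)$. Indeed, for them $M'=2\rho P(\rho)$ would be rational in $Q$ while $\rho$ is not. This would make $M'$ a polynomial in $M$, contradicting Lemma \ref{L1}, because $M$ has degree two in $Q$.

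Family 3 consists of bright pulses, with $M=4a^2Q/(1+Q)^2$. For example, take $a=-1$, $d=1$, $h=0$, $\beta=3$ and reverse $t$. We find that
\[
U=\frac{2\sqrt Q}{1+Q}\exp\left[i\left(\frac{2\xi}{3}-\frac Q2+\frac{224x}{9}\right)\right],\qquad Q=W_0(e^{-4\xi}),\qquad \xi=t-\frac{68x}{3},
\]
solves Eq. (\ref{GL}) with $(\tau_R,\alpha,\beta,\gamma,\delta,\varepsilon,\lambda,\mu)=(17,10,3,-10,\frac{64}{3},-6,19,-9)$. Here $\mu/\beta<0$, so the quintic term is absorbing. One tail of these pulses is algebraic. Splitting the double root of $p$ makes both tails exponential.

\begin{proposition}\label{P3}
Let $0<|\kappa|<1$, and let $d$, $h$ be real with $\RE\sigma_*\IM\sigma_*\neq0$. Define $\eta(\xi)\in(-1,1)$ by
\begin{equation}\label{Impl}
\frac{(1+\eta)^{1+\kappa}}{(1-\eta)^{1-\kappa}(1+\kappa\eta)^{2\kappa}}=\exp[2(1-\kappa^2)\xi].
\end{equation}
Then
\begin{equation}\label{Pulse}
A=(1-\eta^2)^{n/2}(1+\kappa\eta)^{i(h-d)}\exp[i\kappa(\theta+d)\xi]
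\end{equation}
is a travelling wave of Eq. (\ref{GL}). The coefficients are given by (\ref{Coeff}), with any $\beta\ne0$ and
\begin{equation}\label{PC}
\sigma=\kappa\sigma_*,\quad \chi=\kappa,\quad g_0=-n^2,\quad g_1=n(n+1)-\kappa^2n(1+2m),\quad g_2=\kappa^2[n(1+2m)-m^2].
\end{equation}
In particular,
\begin{equation}\label{Delta}
\delta=\beta\left[(\theta+d)^2-(1-\kappa^2)(1+\theta^2)\right].
\end{equation}
The intensity decays like $\exp[-2(1\pm\kappa)|\xi|]$ as $\xi\to\pm\infty$.
\end{proposition}

\begin{proof}
Relation (\ref{Impl}) is the solution of $\eta'=(1-\eta^2)(1+\kappa\eta)$ with $\eta(0)=0$, and it gives the decay rates. For $M=1-\eta^2$ we have
\[
M'=-2\eta M-2\kappa M(1-M).
\]
Hence $Z=-n\eta+\kappa mM$ has real part $M'/(2M)+\kappa$. Since $\kappa m-\sigma=-\frac12\kappa n(1+2m)$,
\[
Z'+Z^2-\sigma M'=-nM(1+\kappa\eta)+\kappa n(1+2m)[\eta M+\kappa M(1-M)]+n^2(1-M)-2\kappa nm\,\eta M+\kappa^2m^2M^2 .
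\]
The terms in $\eta M$ cancel, and the remainder is $-G(M)$. Finally, (\ref{Rec}) integrates to (\ref{Pulse}), because $\kappa M=[\ln(1+\kappa\eta)]'$ and $\eta=\kappa M-\kappa-M'/(2M)$.
\end{proof}

For $\kappa=\pm1$ the same computation gives Family 3. For $\kappa=0$, formula (\ref{Pulse}) is the classical chirped pulse $(\sech\xi)^{1+id}$ of the cubic equation \cite{Pereira1977}.

\section{Stability of the Pulses}
\label{Sec:5}

We regard $x$ as the evolution variable. Fix real numbers $\Omega\neq0$ and $\Gamma$. For small $\beta>0$, choose in Proposition \ref{P3}
\begin{equation}\label{Scal}
\kappa=\beta\Omega,\qquad d=\frac{\beta(1-\Gamma)}{2},\qquad h=\frac{5\beta-3d}{4+2\beta d}.
\end{equation}
Then $\theta=1/\beta$, $\alpha=2$, $\gamma=2+O(\beta^2)$, $\lambda=O(\beta^2)$ and $\mu=O(\beta^3)$. Up to terms of order $\beta^3$,
\[
\tau_R=\tfrac52\beta\Omega,\qquad \delta=\beta(\Omega^2-\Gamma),\qquad \varepsilon=\tfrac12\beta(1+3\Gamma).
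\]
Let $U_\beta(x,t)$ denote the corresponding exact pulse.

\begin{proposition}\label{P4}
If
\begin{equation}\label{Region}
\Omega^2<\Gamma<\min\left(2\Omega^2,\tfrac13\right),
\end{equation}
then for all sufficiently small $\beta>0$ the pulse is orbitally asymptotically stable in $H^1(\mathbb R)$. That is, every solution of Eq. (\ref{GL}) that starts close enough to $U_\beta(0,\cdot)$ exists for all $x\geq0$, stays close to the pulse, and satisfies
\[
\left\|U(x,\cdot)-e^{i\phi_0}U_\beta(x,\cdot-t_0)\right\|_{H^1}\le Ce^{-cx}
\]
for some real $\phi_0$, $t_0$ and some $C,c>0$. If instead $\Gamma<\Omega^2$ or $\Gamma>\min(2\Omega^2,\frac13)$, then for all sufficiently small $\beta>0$ the pulse is spectrally unstable.
\end{proposition}

The region (\ref{Region}) contains, for example, $\Omega^2=1/5$, $\Gamma=1/4$. The stabilizing role of the Raman term is the one observed in \cite{Facao2015}, and the matrix in Step 2 below is that of standard soliton perturbation theory. A proof must also exclude eigenvalues emerging from the continuous spectrum. For other perturbations of the Schr\"odinger equation this was done with the Evans function \cite{Kapitula1998}. We use an energy identity instead.

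\begin{proof}
\textit{Step 1: the linearization.} Put $U=u(x,\xi)\exp[i(\Omega\xi-kx)]$. By (\ref{Coeff}) and (\ref{PC}), Eq. (\ref{GL}) becomes
\[
u_x=F_\beta(u)=(i+\beta)\left[u''+2\kappa u'+(\kappa^2-n^2)u+g_1|u|^2u+g_2|u|^4u-\sigma(|u|^2)'u\right],
\]
and $u_\beta=Ae^{-i\Omega\xi}$ is an equilibrium. We have $F_\beta=F_0+\beta N_\beta$, where $F_0(u)=i(u''-u+2|u|^2u)$. The coefficients of $N_\beta$ are analytic in $\beta$, and
\[
N_0(u)=u''+2i\Omega u'-\Gamma u+\tfrac12(1+3\Gamma)|u|^2u-\tfrac52i\Omega(|u|^2)'u .
\]
The derivative $\partial_\kappa\eta=\eta'\int_0^\xi\eta(1+\kappa\eta)^{-1}d\xi$ is $O(|\xi|M)$. It follows from (\ref{Pulse}) that, with $S=\sech\xi$, the difference $u_\beta-S$ and its first two derivatives are $O(\beta e^{-|\xi|/2})$.

Identify $u$ with $(\RE u,\IM u)$, and let $J$ be the matrix of multiplication by $i$. The linearization $\mathcal L_\beta=dF_\beta(u_\beta)$ acts in $L^2(\mathbb R;\mathbb C^2)$ with domain $H^2$. It has the form
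\begin{equation}\label{Lin}
\begin{gathered}
\mathcal L_\beta=-J\mathcal H+\beta(\mathcal P+\mathcal C_\beta+\mathcal R_\beta),\\
\mathcal H=1-\partial_\xi^2-\mathrm{diag}(6S^2,2S^2),\qquad \mathcal P=\partial_\xi^2+2\Omega J\partial_\xi-\Gamma .
\end{gathered}
\end{equation}
Here $\mathcal C_\beta$ is a first-order operator whose coefficients are $O(e^{-|\xi|/2})$ uniformly in $\beta$, and $\|\mathcal R_\beta\|_{H^2\to L^2}=O(\beta)$.

We use the following known facts about $\mathcal L_0=-J\mathcal H$, the linearization at the cubic Schr\"odinger soliton \cite{Weinstein1985,Kaup1990}. Its spectrum is $\{0\}\cup\{iy:y\in\mathbb R,\ |y|\geq1\}$, and $0$ is its only eigenvalue. The generalized kernel has dimension four. It is spanned by $iS$, $S'$ and the derivatives of
\[
S_{r,\omega}=r\sech(r\xi)\,e^{i\omega\xi}
\]
with respect to $r$ and $\omega$ at $(r,\omega)=(1,0)$.

The operator $\mathcal L_\beta$ is a relatively compact perturbation of its limit as $|\xi|\to\infty$. At wave number $y$, the eigenvalues of the symbol of this limit have real parts $\delta-\beta(y\pm\Omega)^2$. So the essential spectrum reaches the line $\RE\Lambda=\delta$, and to the right of this line the spectrum consists of isolated eigenvalues. If $\Gamma<\Omega^2$, then $\delta>0$ and the pulse is unstable. If $\Gamma>\Omega^2$, then $\delta<0$.

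\textit{Step 2: the spectrum in $|\Lambda|\le\frac12$.} By (\ref{Lin}), the spectral projection of $\mathcal L_\beta$ for this disc converges, as an operator from $L^2$ to $H^2$, to that of $\mathcal L_0$. Its range $\mathcal E_\beta$ therefore has dimension four. By symmetry, $\mathcal K_\beta=\mathrm{span}(iu_\beta,u_\beta')$ lies in the kernel of $\mathcal L_\beta$.

Consider the mass and momentum
\[
I(u)=\frac12\left(\int|u|^2d\xi,\ \IM\int\bar uu'\,d\xi\right).
\]
They are conserved by $F_0$, so $dI(u)F_\beta(u)=\beta\Phi_\beta(u)$ on $H^2$, where $\Phi_\beta(u)=dI(u)N_\beta(u)$. Differentiating at the equilibrium gives
\begin{equation}\label{Inter}
dI(u_\beta)\,\mathcal L_\beta=\beta\,d\Phi_\beta(u_\beta).
\end{equation}
The map $dI(u_\beta)$ vanishes on $\mathcal K_\beta$. Since $I(S_{r,\omega})=(r,r\omega)$, it identifies $\mathcal E_\beta/\mathcal K_\beta$ with $\mathbb C^2$ for $\beta=0$, and hence for small $\beta$. By (\ref{Inter}), $\mathcal L_\beta$ acts on this quotient as $\beta(\mathcal M+o(1))$, where $\mathcal M$ is the Jacobian matrix of $\Phi_0(S_{r,\omega})$ at $(1,0)$.

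For $f=r\sech(r\xi)$, the integrals of $f^2$, $f'^2$, $f^4$ and $f^2f'^2$ are $2r$, $2r^3/3$, $4r^3/3$ and $4r^5/15$. So the two components of $\Phi_0(S_{r,\omega})$ are
\[
\Phi^{(1)}=2r\left[\Gamma(r^2-1)-\omega^2-2\Omega\omega\right],\qquad
\Phi^{(2)}=\omega\Phi^{(1)}-\tfrac43r^3\left[\omega+\Omega(1-r^2)\right].
\]
Consequently,
\[
\mathcal M=\begin{pmatrix}4\Gamma&-4\Omega\\ 8\Omega/3&-4/3\end{pmatrix},\qquad
\mathrm{tr}\,\mathcal M=4\left(\Gamma-\tfrac13\right),\qquad \det\mathcal M=\tfrac{16}{3}(2\Omega^2-\Gamma).
\]
If $\Gamma>\min(2\Omega^2,\frac13)$, then $\mathcal M$ has an eigenvalue with positive real part. This completes the proof of instability.

Assume (\ref{Region}) from now on. Both eigenvalues of $\mathcal M$ then have negative real part. So the disc contains two eigenvalues with $\RE\Lambda<0$, together with the eigenvalue $0$, which is semisimple with eigenspace $\mathcal K_\beta$.

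\textit{Step 3: the rest of the spectrum.} Suppose that $\beta_j\to0$ and $\mathcal L_{\beta_j}f_j=\Lambda_jf_j$, where $\RE\Lambda_j\geq0$, $|\Lambda_j|\geq\frac12$ and $\|f_j\|_{H^1}=1$. After passing to a subsequence, $f_j\rightharpoonup f$ in $H^1$, and $\Lambda_j$ either converges or tends to infinity.

In the first case, $\mathcal L_0f=\Lambda f$ with $\Lambda\neq0$, so $f=0$. In the second case, $\langle f_j,\varphi\rangle=\Lambda_j^{-1}\langle f_j,\mathcal L_{\beta_j}^*\varphi\rangle\to0$ for every test function $\varphi$, so again $f=0$. Thus $f_j\to0$ in $L^2_{\rm loc}$, and $\langle f_j,\mathcal Hf_j\rangle\to1$.

Put $\psi_j=f_j/\|(1-\partial_\xi^2)f_j\|_{L^2}$. This sequence is bounded in $H^2$ and tends to zero in $L^2_{\rm loc}$, hence also in $H^1_{\rm loc}$. Therefore $\mathcal C_{\beta_j}\psi_j$ and $\mathcal H\psi_j-(1-\partial_\xi^2)\psi_j$ tend to zero in $L^2$. Take the inner product of the eigenvalue equation with $\mathcal H\psi_j$. Since $\RE\langle J\mathcal H\psi_j,\mathcal H\psi_j\rangle=0$, for large $j$ we get
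\begin{equation}\label{En}
0\le\frac{\RE\Lambda_j}{\beta_j}\langle\psi_j,\mathcal H\psi_j\rangle=\RE\langle\mathcal P\psi_j,(1-\partial_\xi^2)\psi_j\rangle+o(1).
\end{equation}
The symbol of $\mathcal P$ is Hermitian, with eigenvalues $-y^2\pm2\Omega y-\Gamma$. Because $\Gamma>\Omega^2$, they are at most $-c_0(1+y^2)$ for some $c_0>0$. So the right side of (\ref{En}) is at most $-c_0+o(1)$, a contradiction. Hence, for small $\beta$, all non-zero spectrum lies in $\RE\Lambda<0$.

\textit{Step 4: nonlinear stability.} For $\beta>0$, the linear part of $F_\beta$ generates an analytic semigroup on the Hilbert space $L^2$, and the nonlinear part is a smooth map from $H^1$ to $L^2$. For such equations, \cite[Theorem 2.1]{Pruss2009} states the following. Suppose that the equilibria near a given one form a $C^1$ manifold whose tangent space is the kernel of the linearization, that $0$ is a semisimple eigenvalue, and that the rest of the spectrum lies in $\RE\Lambda<0$. Then the equilibrium is stable in $H^1$, and nearby solutions exist globally and converge exponentially to equilibria.

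The operator $\mathcal L_\beta$ is Fredholm with a two-dimensional kernel. By the implicit function theorem, the equilibria near $u_\beta$ lie on a two-dimensional manifold. They include the two-dimensional orbit $e^{i\phi_0}u_\beta(\cdot-t_0)$, so locally they coincide with it, and its tangent space is $\mathcal K_\beta$. The spectral hypotheses were verified in Steps 1--3.
\end{proof}

\section{Concluding Remarks}

Proposition \ref{P2} lists all Lambert waves of Eq. (\ref{GL}) whose amplitude is rational in $Q$ or whose intensity is polynomial in $1/(1+Q)$. Besides kinks, the list contains bright pulses and, for $ab<0$ and $q\neq0$, grey waves whose intensity dips to $q^2$. Propositions \ref{P3} and \ref{P4} give exact asymmetric pulses and prove that in the region (\ref{Region}) they attract all nearby solutions.

Two questions remain open. For intensities that are arbitrary rational functions of $Q$, Proposition \ref{P1} shows that any further Lambert wave has degree at least three and a pole other than $Q=-1$. We have not decided whether such waves exist. Also, stability has been settled only for the pulses (\ref{Pulse}) near the Schr\"odinger limit and off the boundary of (\ref{Region}). No stability is claimed for the Lambert waves themselves.

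\section*{Appendix. Rational functions of the Lambert $W$ function}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

The function $Q=W_0(e^{r\xi})$ is the positive solution of $Q+\ln Q=r\xi$. It takes every positive value, and $Q'=rQ/(1+Q)$. For $\eta$ as in (\ref{Eta}),
\[
\eta-a=\frac{b-a}{1+Q},\qquad \eta-b=\frac{(a-b)Q}{1+Q}.
\]
With $r=(a-b)^2$ this gives (\ref{DC}), as in \cite{Vassilev2023}. Since $d\xi=(1+Q)\,dQ/(rQ)$, we also have, up to constants,
\begin{equation}\label{Int}
\int\eta\,d\xi=\frac{aQ+b\ln Q}{(a-b)^2},\qquad \int\eta^2d\xi=\frac{a^2Q+b^2\ln Q}{(a-b)^2}-\ln(1+Q).
\end{equation}

Now let $r=1$. On the Riemann sphere of $Q$, the form $d\xi$ has a simple pole at $0$, a double pole at $\infty$, a simple zero at $-1$, and no other zeros or poles. Let $\zeta$ be the local coordinate at $Q=-1$ introduced in Section \ref{Sec:3}.

\begin{lemma}\label{L1}
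Let $f$ be a non-constant rational function of $Q$. Then $f,f',f'',\dots$ generate the field $\mathbb C(Q)$. In particular, $f$ is not even in $\zeta$, and it satisfies no equation $f'=c_0+c_1f+c_2f^2$ with constant coefficients.
\end{lemma}

\begin{proof}
By L\"uroth's theorem, the field generated is $\mathbb C(z)$ for some rational function $z(Q)$. It contains $z'$, so $d\xi=dz/z'$ is the pull-back of a rational form on the $z$-sphere. If that form has order $j$ at $z(Q_0)$, and $z$ has ramification index $l$ at $Q_0$, then $d\xi$ has order $l(j+1)-1$ at $Q_0$. At $Q_0=\infty$ this order is $-2$, which forces $l=1$ and $j=-2$. Any other preimage of $z(\infty)$ would be a second multiple pole of $d\xi$, and there is none. Hence $z$ has degree one, and $\mathbb C(z)=\mathbb C(Q)$.

The operator $d/d\xi=(2\zeta)^{-1}d/d\zeta$ preserves evenness. If $f$ were even in $\zeta$, then so would be $Q$, which is impossible because $Q+1$ is a local coordinate. If $f'=c_0+c_1f+c_2f^2$, then $\mathbb C(f)=\mathbb C(Q)$, so $f$ is a coordinate on the sphere. The form $d\xi=df/(c_0+c_1f+c_2f^2)$ would then have no zero, although it vanishes at $Q=-1$.
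\end{proof}

\end{document}
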